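\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{corB}{Corollary \ref{cor:main}}
\newtheorem*{thmC}{Theorem \ref{thm:dich}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}
\def\kk{\mathbf{k}}\def\eps{\varepsilon}

\begin{document}

\title{Tropical Stability and Degree Growth of Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman conjectured that the polynomial factor in the degree growth of a rational map has an integer exponent. We introduce a substitute for algebraic stability, called tropical stability, and prove that every tropically stable self-map of $\P^d$ satisfies $\deg(f^n)\asymp n^\ell\lambda^n$ with $\ell\in\{0,\dots,d-1\}$. No spectral gap is assumed, and $\lambda$ may be transcendental. We show that every rational map becomes tropically stable when its components are squared and multiplied by very general constants.
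\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the degree sequences of rational maps which need not have an algebraically stable model. Let $f:\P^d\dashrightarrow\P^d$ be dominant, with dynamical degree $\lambda=\lim\deg(f^n)^{1/n}$. For monomial maps, Lin \cite[Theorem 6.2]{Lin} proved that
\begin{equation}\label{eq:goal}
C_0\, n^\ell\lambda^n\le\deg(f^n)\le C_1\, n^\ell\lambda^n\qquad(n\ge1)
\end{equation}
for positive constants $C_0,C_1$ and an integer $0\le\ell\le d-1$. Silverman \cite[Conjecture 2]{Si} conjectured that for every $f$ the number
\[
\ell_f=\inf\{\ell\ge0 \mid \deg(f^n)=O(n^\ell\lambda^n)\}
\]
is an integer between $0$ and $d$.

The bound $\ell_f\le d$ can fail \cite[Example 1.11]{Ur}. Hu \cite{Hu} recently proved that $\ell_f\le 2d-2$, leaving integrality open. Integrality follows from linear algebra when $f$ has an algebraically stable model, and it is known for birational and polynomial maps of the plane \cite{DiF,FJ}. Also, $\ell_f=0$ when $\lambda^2$ exceeds the second dynamical degree \cite{BFJ,DaF,Hu}. However, stable models need not exist \cite{Fa,Lin}, and $\lambda$ can be transcendental \cite{BDJ,BDJK}. The difficult maps are those with neither a stable model nor a spectral gap.

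We prove the conjecture for a large class of maps which contains many of these. Replacing products by sums and sums by maxima turns $f$ into a piecewise linear map $T:\R^d\to\R^d$. Roughly, $f$ is \emph{tropically stable} if, once a hypersurface has been mapped out of the torus, its orders of zeros and poles evolve according to $T$. The definition is in Section~\ref{sec:stab}. Monomial maps and the map of Bell, Diller and Jonsson in Example~\ref{ex:BDJ} are tropically stable.

\begin{thmA}
Every tropically stable map $f:\P^d\dashrightarrow\P^d$ satisfies \eqref{eq:goal} with an integer $0\le\ell\le d-1$. Moreover, $f$ preserves a flag of $\ell$ nontrivial monomial fibrations.
\end{thmA}

The number $\ell+1$ is the length of a canonical filtration of $\R^d$, which takes the place of the Jordan block in Lin's theorem. Tropical stability is often generic, and this gives statements in which it does not appear.

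\begin{corB}
Let $f=(f_1,\dots,f_d)$ be any dominant complex rational map, and write $c\cdot f=(c_1f_1,\dots,c_df_d)$.
\begin{enumerate}
\item Suppose that the linear parts of $T$ are all divisible by one integer $N\ge2$, or all expand one norm by a factor at least $2$. Then $c\cdot f$ satisfies \eqref{eq:goal} for very general $c\in(\C^*)^d$.
\item With no assumption on $f$, the degrees of $(c^{(n)}\cdot f)\circ\dots\circ(c^{(1)}\cdot f)$ satisfy an estimate of the form \eqref{eq:goal} for a very general sequence $c^{(1)},c^{(2)},\dots$.
\end{enumerate}
In both cases $\ell$ is an integer and $0\le\ell\le d-1$.
\end{corB}

For instance, (1) applies when the $f_l$ are quotients of polynomials whose Newton polytopes have even vertices. Theorem~\ref{thm:generic} also gives a version over $\overline\Q$.

For monomial maps the sequence $\deg(f^n)/\lambda^n$ can be dense in an interval \cite[Proposition 6.9]{Lin}, but $\lambda$ is an algebraic integer. Our last result gives a much more precise estimate when $\lambda$ is not an algebraic integer. Put $\Delta(f)=\sum_{j,l}\deg_{x_j}f_l$.

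\begin{thmC}
Let $f$ be tropically stable. Either $\lambda$ is an algebraic integer, or $\sum_n\Delta(f^n)z^n$ extends meromorphically to a disc of radius greater than $1/\lambda$.
\end{thmC}

We do not prove Silverman's conjecture in full. Tropical stability rules out singularity confinement, and it cannot always be achieved by conjugation: Halphen twists of the plane have $\ell=2$.

The proofs use no description of the orbits of $T$, which can be very complicated. We express the degrees through an operator on convex functions and study it by linear programming duality. The degree formula extends the count by balanced measures in \cite[Section 3]{BDJK} and the renewal equation of \cite{BDJ}. Related counts appear in \cite{Ha,Ta}. Corollary~\ref{cor:irr} adapts the extremal norm argument for irreducible sets of matrices \cite{Ba}, and Section~\ref{sec:est} borrows from the theory of Markov decision chains \cite{Pu,RW}. For products taken from a general finite set of matrices, non-integer exponents do occur \cite{PJ,VM}.

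We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ with $C$ independent of $n$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. Sequences indexed by $n\ge0$ are extended by zero, $*$ denotes convolution, and $\hat a(z)=\sum a(n)z^n$.

\section{Tropical stability}\label{sec:stab}

\subsection{Definition and a formula for the degrees}
Let $\kk$ be an algebraically closed field of any characteristic. For a prime divisor $D\subset(\P^1)^d$, let $\nu_D=-\operatorname{ord}_D$, and let $w(D)$ be the sum of the $d$ partial degrees of $D$. Every nonzero rational function $\varphi$ satisfies
\begin{equation}\label{eq:prod}
\sum_Dw(D)\,\nu_D(\varphi)=0,\qquad
\sum_Dw(D)\,|\nu_D(\varphi)|=2\sum_j\deg_{x_j}\varphi .
\end{equation}
Clearing denominators gives $\deg f\le\Delta(f)\le d^2\deg f$. The $2d$ divisors $\{x_j=0\}$ and $\{x_j=\infty\}$ are the \emph{boundary divisors}.

A dominant map $f=(f_1,\dots,f_d)$ can be factored as
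\begin{equation}\label{eq:fact}
f_l=\gamma_l\,\prod_jx_j^{B_{lj}}\,\prod_{i\in I}P_i^{-e_{il}} .
\end{equation}
Here $\gamma_l\in\kk^*$, $B$ is an integer matrix, $I$ is finite, $e_i=(e_{il})_l\in\Z^d\setminus\{0\}$, and the $P_i$ are pairwise coprime nonconstant Laurent polynomials with nonzero constant term. Let $Q_i\subset(\R^d)^*$ be the Newton polytope of $P_i$. It contains $0$. For $v\in\R^d$, and for a continuous positively homogeneous function $h$ on $\R^d$, put
\begin{equation}\label{eq:def}
\begin{gathered}
q_i(v)=\max_{m\in Q_i}m(v),\qquad Tv=Bv-\sum_iq_i(v)\,e_i,\\
\Phi h=h\circ T+\sum_ih(e_i)\,q_i .
\end{gathered}
\end{equation}
The $l$-th component of $T$ is the support function of the Newton polytope of a numerator of $f_l$, minus that of the corresponding denominator. The \emph{linear parts} of $T$ are the integer matrices which agree with $T$ on some nonempty open set.

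Write $\nu_D(f^n)\in\Z^d$ for the vector of values of $\nu_D$ on the components of $f^n$, and define
\[
\chi_{i,n}(D)=q_i(\nu_D(f^n))-\nu_D(P_i\circ f^n)\ \ge0 .
\]
If $\chi_{i,n}(D)>0$, the leading terms of $P_i\circ f^n$ cancel along $D$, and we call $(i,n)$ a \emph{cancellation} of $D$. By \eqref{eq:fact},
\begin{equation}\label{eq:step}
\nu_D(f^{n+1})=T(\nu_D(f^n))+\sum_i\chi_{i,n}(D)\,e_i .
\end{equation}

\begin{defn}
The map $f$ is \emph{tropically stable} if, for some factorization \eqref{eq:fact}, the boundary divisors have no cancellation and every other prime divisor has at most one.
\end{defn}

Let $\eps_1,\dots,\eps_d$ be the standard basis, and put $\sigma(h)=\sum_j(h(\eps_j)+h(-\eps_j))$.

\begin{prop}\label{prop:formula}
If $f$ is tropically stable, then $2\Delta(f^n)=\sigma(\Phi^n|\cdot|_1)$, where $|\cdot|_1$ is the $\ell^1$ norm.
\end{prop}

\begin{proof}
Put $\sigma_n(h)=\sum_Dw(D)h(\nu_D(f^n))$, so that $\sigma_0=\sigma$. If $(i,n)$ is a cancellation of $D$, then $D$ meets the torus and has no other cancellation. Hence $\nu_D(f^n)=0$ by \eqref{eq:step}. It follows that for all $D$ and $n$,
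\[
h(\nu_D(f^{n+1}))=h(T\nu_D(f^n))+\sum_i\chi_{i,n}(D)\,h(e_i).
\]
The first formula in \eqref{eq:prod}, applied to $P_i\circ f^n$, gives $\sum_Dw(D)\chi_{i,n}(D)=\sigma_n(q_i)$. Therefore $\sigma_{n+1}(h)=\sigma_n(\Phi h)$. The second formula in \eqref{eq:prod} finishes the proof.
\end{proof}

\begin{ex}
For a monomial map, $I$ is empty and $\Phi h=h\circ B$. So every monomial map is tropically stable.
\end{ex}

\begin{ex}\label{ex:BDJ}
Over $\C$, let $A=\bigl(\begin{smallmatrix}3&1\\-1&3\end{smallmatrix}\bigr)$, let $f_A$ be its monomial map, and let
\[
g(x,y)=\Bigl(x\,\frac{1-x+y}{x+y-1},\ y\,\frac{1+x-y}{x+y-1}\Bigr).
\]
The dynamical degree of $f=g\circ f_A$ is transcendental \cite{BDJ}. Take for the $P_i$ the pull backs by $f_A$ of the three linear factors. The $e_i$ are $(-1,0)$, $(0,-1)$, $(1,1)$, each $q_i$ equals $q(v)=\max\{0,(Av)_1,(Av)_2\}$, and $T=B=A$.

The only curves in the torus contracted by $f$ lie in the sets $\{P_i=0\}$, so a curve meeting the torus has its first cancellation for a single index $i$. A further cancellation, or one on the boundary, needs a tie in the maximum defining $q$. That would put $A^ne_i$ or $\pm A^n\eps_j$, for some $n\ge1$, on one of the rays spanned by $e_1,e_2,e_3$. This is impossible, because $A$ turns rays through an irrational multiple of $\pi$. Thus $f$ is tropically stable.
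\end{ex}

\subsection{Stability for general constants}
Let $\kk_0\subset\kk$ be an algebraically closed subfield over which \eqref{eq:fact} is defined.

\begin{thm}\label{thm:generic}
Let $f$ be a dominant rational map.
\begin{enumerate}
\item Suppose that $\mathrm{Id}+A_1+A_1A_2+\dots+A_1\cdots A_n$ is invertible for all $n$ and all linear parts $A_1,\dots,A_n$ of $T$. If $c_1,\dots,c_d$ are algebraically independent over $\kk_0$, then $c\cdot f$ is tropically stable.
\item If the coordinates of $c^{(1)},c^{(2)},\dots$ are algebraically independent over $\kk_0$, then Proposition~\ref{prop:formula} holds with $f^n$ replaced by $(c^{(n)}\cdot f)\circ\dots\circ(c^{(1)}\cdot f)$, whether or not $f$ is tropically stable.
\item Let $\kk=\overline\Q$. There is $u\in\Z^d$ such that $(p^{u_1}f_1^N,\dots,p^{u_d}f_d^N)$ is tropically stable for all large integers $N$ and all large primes $p$.
\end{enumerate}
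\end{thm}

\begin{proof}
(1) Put $F=c\cdot f$. Let $\Sigma$ consist of the boundary divisors, the components of the $\{P_i=0\}$, and the other divisors of the torus contracted by $f$. This set is finite, and its members are defined over $\kk_0$. At time $0$, a boundary divisor has no cancellation, and any other divisor has at most one. If $D\notin\Sigma$, then it has none, and $\nu_D\circ F^*$ is a positive multiple of $\nu_{D'}$ for a divisor $D'$ meeting the torus. So it is enough to show that a divisor $E\in\Sigma$ has no cancellation at a time $n\ge1$.

Choose a local equation of $E$ over $\kk_0$. Let $y_n\in(\kk(E)^*)^d$ be the vector of leading coefficients of $F^n$ along $E$, and put $v=\nu_E(F^n)$. Let $P_{i,v}$ be the sum of the terms of $P_i$ whose exponents maximize $m(v)$. There is no cancellation at time $n$ exactly when all $P_{i,v}(y_n)$ are nonzero, and then
\begin{equation}\label{eq:lead}
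y_{n+1,l}=c_l\gamma_l\prod_jy_{n,j}^{B_{lj}}\prod_iP_{i,v}(y_n)^{-e_{il}} .
\end{equation}

The $c_l$ are algebraically independent over $\kappa=\kk_0(E)$. Give $\kappa(c)$ the lexicographic degree, with values in $\Z^d$. We claim that $y_n\in\kappa(c)^d$, and that the matrix $Y_n$ whose rows are the degrees of the $y_{n,l}$ is one of the invertible sums in the hypothesis. We have $Y_1=\mathrm{Id}$. If $Y_n$ is invertible, then distinct monomials in $y_n$ have distinct degrees. So $P_{i,v}(y_n)$ is nonzero, of degree $m_iY_n$. Here $m_i$ is the largest exponent of $P_i$ for a monomial order which does not depend on $i$. On a finite set, a monomial order is induced by an open set of weight vectors. Hence $A=B-\sum_ie_i\otimes m_i$ is a linear part of $T$, and \eqref{eq:lead} gives $Y_{n+1}=\mathrm{Id}+AY_n$. This proves the claim, and shows that no cancellation occurs.

(2) All the maps $c^{(n)}\cdot f$ have the same $B$, $P_i$, $e_i$ and $\Sigma$. After a divisor reaches $E\in\Sigma$, each step multiplies the leading coefficients by new independent constants. So they are algebraically independent over $\kappa$, and no further cancellation occurs. The proof of Proposition~\ref{prop:formula} now applies unchanged.

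(3) Choose $u$ such that $(m-m')(u)\ne0$ for any two distinct exponents $m,m'$ of any one $P_i$. Let $N$ exceed the absolute values of these numbers. For $E\in\Sigma$, consider the ring generated by the $\gamma_l$, the nonzero coefficients of the $P_i$, the leading coefficients of the $f_l$ along $E$, and their inverses. It is a finitely generated domain of characteristic zero, so large primes $p$ are not units in it. Hence $\kk(E)$ has a valuation $\operatorname{val}$ which vanishes on all these elements and has $\operatorname{val}(p)>0$. If $\operatorname{val}(y_n)\in(u+N\Z^d)\operatorname{val}(p)$, then the terms of $P_{i,v}(y_n)$ have distinct valuations and cannot cancel, and $\operatorname{val}(y_{n+1})$ lies in the same set. This holds for $n=1$, so it holds for all $n$.
\end{proof}

\section{Tropical systems}\label{sec:sys}

\subsection{Basic identities}
A \emph{system} consists of a real normed space $V$ of finite dimension $d$, a linear map $B:V\to V$, and finitely many pairs $(Q_i,e_i)$. Here $Q_i\subset V^*$ is a polytope containing $0$, and $e_i\in V$. Pairs with $Q_i=\{0\}$ or $e_i=0$ are discarded. We define $q_i$, $T$ and $\Phi$ by \eqref{eq:def}, and we define $\sigma$ using any basis of $V$.

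The operator $\Phi$ is linear. It preserves order, since $q_i\ge0$. For a linear form $u$ we have $\Phi u=u\circ B$. A \emph{gauge} is a nonnegative, convex, positively homogeneous function. If $h=\max_{u\in K}u$ is a gauge, then so is
\[
\Phi h=\max_{u\in K}\Bigl(u\circ B+\sum_i\bigl(h(e_i)-u(e_i)\bigr)q_i\Bigr).
\]
The maximum of a gauge $h$ on the unit ball is its Lipschitz constant, and is comparable to $\sigma(h)$. The functional $\sigma$ vanishes on linear forms.

Put $h_n=\Phi^n|\cdot|$ and $a_n=\max_{|v|\le1}h_n(v)$. The sequence $a_n$ is submultiplicative, so $\rho=\lim a_n^{1/n}$ exists, and $a_n\ge\rho^n$ if $V\neq0$. Dividing $B$ and all $Q_i$ by a positive number divides $\Phi$ by that number. The system is \emph{bounded} if $\sup a_n<\infty$. We also put
\[
\psi_i(n)=\Phi^nq_i,\qquad\delta_i(n)=\sigma(\psi_i(n)),\qquad E_i(0)=0,\quad E_i(n)=T^{n-1}e_i\ \ (n\ge1).
\]

\begin{lem}\label{lem:basic}
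We have
\begin{gather}
\Phi^nh=h\circ T^n+\sum_i\bigl(h(E_i)*\psi_i\bigr)(n),\label{eq:renew}\\
T^n=B^n-\sum_i(E_i*\psi_i)(n),\label{eq:Tn}\\
a_n\asymp\|B^n\|+\sum_i\bigl(|E_i|*\delta_i\bigr)(n).\label{eq:an}
\end{gather}
The Lipschitz constant of $T^n$ is $O(a_n)$.
\end{lem}

\begin{proof}
Since $\Phi(h\circ T^n)=h\circ T^{n+1}+\sum_ih(E_i(n+1))q_i$, induction gives \eqref{eq:renew}. Taking $h$ linear gives \eqref{eq:Tn}. The upper bound in \eqref{eq:an} follows from these two identities. For the lower bound, use \eqref{eq:renew} and the inequality $h_n\ge u\circ B^n$ for $|u|\le1$. The last statement follows from \eqref{eq:Tn} and \eqref{eq:an}, since the $\psi_i(n)$ are gauges.
\end{proof}

\subsection{Invariant subspaces}
A subspace $W\subset V$ is \emph{invariant} if it is preserved by $B$ and by all the maps $e_i\otimes m:v\mapsto m(v)e_i$ with $m\in Q_i$. In that case, for each $i$, either $e_i\in W$ or $Q_i$ vanishes on $W$. So $W$ and $V/W$ are systems, and $\Phi$ commutes with restriction to $W$ and with pull back from $V/W$. Their growth sequences $a^W_n$ and $a_n^{V/W}$ are $O(a_n)$. For two invariant subspaces, comparing the quotient norms gives
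\begin{equation}\label{eq:cap}
a_n^{V/(W\cap W')}\lesssim a_n^{V/W}+a_n^{V/W'} .
\end{equation}

\begin{lem}\label{lem:ext}
Let $W$ be invariant.
\begin{enumerate}
\item $a_n\lesssim a_n^W+a_n^{V/W}+(a^W*a^{V/W})(n-1)$.
\item If $W$ and $V/W$ are bounded and $\limsup a_n/n>0$, then $a_n\asymp n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:V\to W$ be a linear projection, and put $g_k=h_k\circ\pi$. The gauge $\Phi^ng_k$ agrees with $h_{k+n}$ on $W$, and its Lipschitz constant is $O(a_na_k^W)$. Therefore
\[
\Phi^ng_k\le g_{k+n}+C\,a_na_k^W\,|\cdot|_{V/W}.
\]
Also $|\cdot|\lesssim g_0+|\cdot|_{V/W}$. Iterating the displayed inequality with $n=1$ proves (1).

In the situation of (2), iterating it for a general $n$ gives $h_{jn}\le C|\cdot|+Cja_n|\cdot|_{V/W}$. So $a_{jn+t}\lesssim a_t+ja_n$, uniformly in $j$, $n$ and $t$. Letting $j\to\infty$ with $0\le t<n$, we get $\limsup_k a_k/k\lesssim a_n/n$. The upper bound is (1).
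\end{proof}

For a gauge $h$, let $Z(h)$ be the subspace $\{v\mid h(v)=h(-v)=0\}$.

\begin{lem}\label{lem:gen}
Let $h$ be a gauge, and let $W$ be the largest invariant subspace of $Z(h)$. Then
\[
\sigma(\Phi^nh)\lesssim a_n^{V/W}\lesssim\sum_{k=0}^d\sigma(\Phi^{n+k}h).
\]
\end{lem}

\begin{proof}
The function $h$ descends to $V/W$, which gives the first inequality.

Let $v\in Z(\Phi h)$, and put $s_i=q_i(v)+q_i(-v)$. Then $h$ vanishes at $T(\pm v)$, and at each $e_i$ with $s_i>0$. The zero set of $h$ is a convex cone, and
\[
-s_ie_i=Tv+T(-v)+\sum_{j\ne i}s_je_j,\qquad\pm Bv=T(\pm v)+\sum_jq_j(\pm v)e_j .
\]
So $B$ and all the $e_i\otimes m$ map $Z(\Phi h)$ into $Z(h)$.

Put $G=\sum_{k=0}^d\Phi^kh$. If $v\in Z(G)$, every product of at most $d$ of these maps sends $v$ into $Z(h)$. The resulting vectors span an invariant subspace, so $v\in W$. Thus $G$ is the support function of a convex body with nonempty interior in $(V/W)^*$. An interior point $u$ satisfies $|\cdot|_{V/W}\lesssim G-u$. Now apply $\sigma\circ\Phi^n$.
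\end{proof}

A nonzero system is \emph{irreducible} if its only invariant subspaces are $0$ and $V$.

\begin{cor}\label{cor:irr}
An irreducible system with $\rho\le1$ is bounded.
\end{cor}

\begin{proof}
For $s>1$ the gauge $H_s=\sum s^{-n}h_n$ satisfies $\Phi H_s\le sH_s$. Let $\theta$ be a limit point of $H_s/\sigma(H_s)$ as $s\downarrow1$. It is a nonzero gauge with $\Phi\theta\le\theta$. Apply Lemma~\ref{lem:gen} to $\theta$, for which $W=0$.
\end{proof}

Assume $\rho\le1$. Put $V_0=V$, and let $V_{j+1}$ be the smallest invariant subspace of $V_j$ such that $V_j/V_{j+1}$ is bounded. It exists by \eqref{eq:cap}. By Corollary~\ref{cor:irr}, it is a proper subspace of $V_j$ unless $V_j=0$.

\begin{defn}
The \emph{depth} of the system is the least $D$ with $V_D=0$. Thus $D\le d$.
\end{defn}

\begin{lem}\label{lem:depth}
Every chain of invariant subspaces from $V$ to $0$ with bounded successive quotients has length at least $D$. A quotient $V/W$ has depth at most $j$ if and only if $V_j\subset W$. Moreover $a_n\lesssim n^{D-1}$.
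\end{lem}

\begin{proof}
Let $V=U_0\supset U_1\supset\cdots$ have bounded successive quotients. If $V_j\subset U_j$, then $V_j/(V_j\cap U_{j+1})$ is a subsystem of $U_j/U_{j+1}$. It is therefore bounded, and $V_{j+1}\subset U_{j+1}$. This proves the first statement and one direction of the second. For the other direction, take the images of the $V_j$ in $V/W$. The last statement follows from Lemma~\ref{lem:ext}(1).
\end{proof}

\subsection{Orbits of the piecewise linear map}
The next lemma shows that an orbit cannot tend to zero slowly.

\begin{lem}\label{lem:orbit}
Let $\rho\le1$ and $v\in V$. Either $T^nv\to0$ exponentially fast, or $\inf_n|T^nv|>0$. In the second case, some irreducible subquotient also has an orbit bounded away from $0$.
\end{lem}

\begin{proof}
We use induction on $d$. Let $W$ be a minimal nonzero invariant subspace, with a projection $\pi:V\to W$. We may assume that the image of the orbit in $V/W$ is $O(r^n)$ for some $0<r<1$. By Corollary~\ref{cor:irr} and Lemma~\ref{lem:basic}, the maps $T^k|_W$ have a common Lipschitz constant $L$. The points $x_n=\pi T^nv$ satisfy $x_{n+1}=Tx_n+O(r^n)$, so
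\begin{equation}\label{eq:shadow}
|x_{n+k}-T^kx_n|\le Cr^n\qquad(n,k\ge0).
\end{equation}
If $\inf|T^nv|>0$, then \eqref{eq:shadow} shows that for large $n$ the orbit of $x_n$ in $W$ stays away from $0$. Otherwise $\liminf|x_n|=0$, and \eqref{eq:shadow} gives $x_n\to0$.

In the latter case fix $s\in(r,1)$. It suffices to find $K\geq1$ such that $|x_{n+K}|\le\frac12|x_n|+s^n$ for all large $n$. Suppose there is none. Then the inequality fails for each $K$ at some time $n_K$, with $n_K\to\infty$. By \eqref{eq:shadow} we have $|x_{n_K}|\gtrsim s^{n_K}$, and the unit vectors $w_K=x_{n_K}/|x_{n_K}|$ satisfy $|T^Kw_K|\ge\frac12$ for large $K$. A limit point $w$ of the $w_K$ has $|T^Kw|\ge\frac13$ for infinitely many $K$. Hence $|T^kw|\ge1/(3L)$ for all $k$, and
\[
|x_{n_K+k}|\ge|x_{n_K}|\Bigl(\frac1{3L}-L|w_K-w|\Bigr)-Cr^{n_K}\qquad(k\ge0).
\]
The right side is positive for a suitable $K$. This contradicts $x_n\to0$.
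\end{proof}

\section{Estimates of the growth sequence}\label{sec:est}

In this section $\rho=1$. We call the system \emph{pure} if every nonzero quotient also has $\rho=1$. If it is not pure, Lemma~\ref{lem:ext}(1) gives a proper invariant subspace $W$ with $\rho=1$ and
\begin{equation}\label{eq:pure}
a_n^W\lesssim a_n\lesssim\max_{k\le n}a_k^W .
\end{equation}
Let $W_i\ne V$ be the largest invariant subspace on which $Q_i$ vanishes. By Lemma~\ref{lem:gen},
\begin{equation}\label{eq:delta}
\delta_i(n)\lesssim a_n^{V/W_i}\lesssim\sum_{k=0}^d\delta_i(n+k).
\end{equation}

\subsection{A system of linear inequalities}
An \emph{action over $i$} is a pair $\alpha=(i,m)$, where $m$ is a vertex of $Q_i$. Put
\[
K_{\alpha j}(n)=(q_i-m)(E_j(n))\ge0,\qquad(M\varphi)_\alpha=\varphi_i-\sum_jK_{\alpha j}*\varphi_j,
\]
where $\varphi$ is a sequence with values in $\R^I$. Note that $K_{\alpha j}(0)=0$. For $v\in V$, let $\psi^v_i(n)$ be the value of $\psi_i(n)$ at $v$. Formula \eqref{eq:renew} with $h=q_i-m$ says that
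\begin{equation}\label{eq:bell}
(M\psi^v)_\alpha(n)=m(B^nv)+b^v_\alpha(n),\qquad b^v_\alpha(n)=(q_i-m)(T^nv)\ge0 .
\end{equation}
For each $i$ and $n$, some action over $i$ has $b_\alpha^v(n)=0$. Using that action, induction on $n$ proves a comparison principle:
\begin{equation}\label{eq:comp}
\text{if }(M\varphi)_\alpha(n)\ge m(B^nv)\text{ for all }\alpha=(i,m)\text{ and all }n,\text{ then }\psi^v\le\varphi .
\end{equation}
On generating series, $M$ acts by a matrix $M(z)$, where $(M(z)x)_\alpha=x_i-\sum_j\hat K_{\alpha j}(z)x_j$.

We will use Tucker's theorem \cite{Tu}: for every real matrix $A$ there are a column vector $g\ge0$ and a row vector $y\ge0$ such that, componentwise,
\begin{equation}\label{eq:tucker}
Ag\ge0,\qquad yA\le0,\qquad{}^ty+Ag>0,\qquad{}^tg-yA>0 .
\end{equation}

\subsection{Sublinear growth}

\begin{prop}\label{prop:gap}
If $a_n=o(n)$, then the system is bounded.
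\end{prop}

\begin{proof}
By \eqref{eq:pure} and induction on $d$, we may assume that the system is pure. Then \eqref{eq:delta} gives $\sum_{k=0}^d\delta_i(n+k)\gtrsim1$ for every $i$. If the orbit of some $e_i$ stayed away from $0$, then \eqref{eq:an} would give $a_n\gtrsim n$. By Lemma~\ref{lem:orbit}, all the $E_i$ therefore decay exponentially, and $M(z)$ is holomorphic near the closed unit disc. By \eqref{eq:an} we also have $\|B^n\|=o(n)$, so $B^n$ is bounded. It remains to bound $\psi^v$ for each fixed $v$.

Write $B^nv=\sum_\zeta\zeta^nv_\zeta+O(r^n)$, where $\zeta$ runs over the eigenvalues of modulus one. We take $0<r<1$ so close to $1$ that also $E_i(n)=O(r^n)$. Apply \eqref{eq:tucker} to $A=M(1)$, and let $\mathcal E=\{\alpha\mid y_\alpha>0\}$.

First, add the equations \eqref{eq:bell} for the vectors $\pm v$ and $\pm\eps_j$. The linear terms cancel. Denoting the sums of the other terms by $\Psi$ and $\beta$, we get $M(s)\hat\Psi(s)=\hat\beta(s)$ for $0<s<1$. Since $\Psi(n)=o(n)$, as $s\uparrow1$ we have
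\begin{equation}\label{eq:flow}
y\hat\beta(s)+\bigl(-yM(1)\bigr)\hat\Psi(s)=y\bigl(M(s)-M(1)\bigr)\hat\Psi(s)=o\Bigl(\frac1{1-s}\Bigr).
\end{equation}
All terms on the left are nonnegative, and $\hat\Psi_j(s)\gtrsim1/(1-s)$ for every $j$. Hence $yM(1)=0$, and so $g>0$ by \eqref{eq:tucker}. Also $(1-s)\hat b^v_\alpha(s)\to0$ for $\alpha\in\mathcal E$.

Next, fix $\zeta$ and put $x(s)=(1-s)\hat\psi^v(s/\zeta)$. Since $|\hat b_\alpha^v(s/\zeta)|\le\hat b_\alpha^v(s)$, equation \eqref{eq:bell} gives
\[
\bigl(M(s/\zeta)\,x(s)\bigr)_\alpha\longrightarrow m(v_\zeta)\qquad\text{for }\alpha=(i,m)\in\mathcal E .
\]
As $x(s)=o(1/(1-s))$, the same limit holds with $M(1/\zeta)$ in place of $M(s/\zeta)$. The range of a matrix is closed. So there is $x_\zeta\in\C^I$ with $(M(1/\zeta)x_\zeta)_\alpha=m(v_\zeta)$ for all $\alpha\in\mathcal E$. The bounded sequence $\varphi^0(n)=\operatorname{Re}\sum_\zeta\zeta^nx_\zeta$ then satisfies
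\[
(M\varphi^0)_\alpha(n)-m(B^nv)=\begin{cases}O(r^n)&\text{if }\alpha\in\mathcal E,\\ O(1)&\text{if }\alpha\notin\mathcal E.\end{cases}
\]

Finally, put $\varphi^1(n)=(2-r^{n+1})g$. Its scalar factor increases with $n$, so
\[
(M\varphi^1)_\alpha(n)\ge(1-r)r^ng_i+(M(1)g)_\alpha .
\]
By \eqref{eq:tucker} the last term is nonnegative, and it is positive for $\alpha\notin\mathcal E$. For large $C$, the comparison principle \eqref{eq:comp} gives $\psi^v\le\varphi^0+C\varphi^1$.
\end{proof}

\subsection{Monotonicity}
The next result lets us pass from lower bounds at some times to lower bounds at all times.

\begin{prop}\label{prop:mono}
We have $\max_{k\le n}a_k\lesssim a_n$.
\end{prop}

\begin{proof}
Again we use induction on $d$ and assume that the system is pure. Put $\bar a_n=\max_{k\le n}a_k$, let $J=\{i\mid W_i=0\}$, and set
\[
R(n)=1+\|B^n\|+\sum_{i\notin J}\bigl(|E_i|*a^{V/W_i}\bigr)(n).
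\]
The induction hypothesis and the Jordan form of $B$ give $R(k)\lesssim R(n)$ for $k\le n$. By \eqref{eq:an}, \eqref{eq:delta} and submultiplicativity, $R(n)\lesssim a_n$.

For $i\in J$, the sequence $E_i$ decays exponentially. Indeed, otherwise Lemma~\ref{lem:orbit}, \eqref{eq:an} and \eqref{eq:delta} would give $a_n\gtrsim\sum_{k<n-d}a_k$, which forces $\rho>1$. Consequently
\begin{equation}\label{eq:abar}
\bar a_n\lesssim R(n)+\max\{\delta_i(k)\mid i\in J,\ k\le n\}.
\end{equation}
If $J$ is empty we are done. Otherwise let $A$ be the part of $M(1)$ with columns in $J$ and rows over $J$. Its entries are finite. Choose $g$ and $y$ as in \eqref{eq:tucker}.

Suppose $y=0$. Then $Ag>0$. Consider \eqref{eq:bell} for $|v|\le1$ and actions over $J$, at times $k\le n$. The term $m(B^kv)$ and the convolutions with $j\notin J$ are $O(R(n))$. The induction which proves \eqref{eq:comp} then gives $\psi_i^v(k)\le CR(n)g_i$ for $i\in J$ and $k\le n$. By \eqref{eq:abar}, $\bar a_n\lesssim R(n)\lesssim a_n$.

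Suppose $y\ne0$. Adding \eqref{eq:bell} over the vectors $\pm\eps_j$ gives $\delta_i\ge\sum_{j\in J}K_{\alpha j}*\delta_j$ for every $\alpha$ over $i$. Put
\[
t_j(k)=\sum_\alpha y_\alpha\sum_{l>k}K_{\alpha j}(l)\quad(k\ge0),\qquad\Theta=\sum_{j\in J}t_j*\delta_j .
\]
The inequality $yA\le0$ says that $t_i(0)\ge\sum_{\alpha\text{ over }i}y_\alpha$. Hence
\[
\Theta(n)-\Theta(n-1)=\sum_{i\in J}t_i(0)\delta_i(n)-\sum_\alpha y_\alpha\sum_{j\in J}(K_{\alpha j}*\delta_j)(n)\ge0 .
\]
Some $t_i(0)$ is positive, so \eqref{eq:delta} gives $\bar a_n\lesssim\bar a_{n-d}\lesssim\Theta(n)$ for $n\ge d$. On the other hand, $\Theta(n)\lesssim\sum_kr^ka_{n-k}$ for some $r<1$. For a large fixed $K$, the terms with $k>K$ can be absorbed in $\bar a_n$. This leaves $\bar a_n\lesssim\sum_{k\le K}a_{n-k}\lesssim a_{n-K}$ for large $n$. Therefore $\bar a_n\le\bar a_{n+K}\lesssim a_n$.
\end{proof}

\subsection{The exponent}

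\begin{thm}\label{thm:sys}
A system with $\rho=1$ and depth $\ell+1$ satisfies $a_n\asymp n^\ell$.
\end{thm}

\begin{proof}
The upper bound is in Lemma~\ref{lem:depth}. For $\ell=0$ the lower bound is $a_n\ge\rho^n$. For $\ell=1$ the system is unbounded, and the result follows from Proposition~\ref{prop:gap} and Lemma~\ref{lem:ext}(2). So let $\ell\ge2$, and use induction on $d$. Note that a subquotient of depth at least $2$ is unbounded, and so has $\rho=1$.

Choose a splitting $V^*=G_1\oplus\dots\oplus G_{\ell+1}$ such that $V_j^\perp=G_1\oplus\dots\oplus G_j$. Consider the seminorms
\[
S_n(u)=\sum_{k=0}^d\sigma\bigl(\Phi^{n+k}\max\{u,-u\}\bigr),\qquad u\in V^* .
\]
We have $S_n(u)\lesssim a_n|u|$ for all $u$. Since $V/V_j$ has depth $j$, we also have $S_n(u)\lesssim n^{j-1}|u|$ on $G_j$.

Let $u\in G_\ell$ be nonzero. The largest invariant subspace $W\subset\ker u$ contains $V_\ell\ne0$, but does not contain $V_{\ell-1}$. So $V/W$ has depth $\ell$ and smaller dimension. Lemma~\ref{lem:gen} and the induction hypothesis give $\inf_nS_n(u)/n^{\ell-1}>0$. The functions $S_n/n^{\ell-1}$ have a common Lipschitz constant on $G_\ell$, so their infimum is continuous. By compactness,
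\begin{equation}\label{eq:big}
S_n(u)\gtrsim n^{\ell-1}|u|\qquad\text{uniformly for }u\in G_\ell .
\end{equation}

Let $t$ be a large integer. The subsystem $V_{\ell-1}$ has depth $2$, so it contains a unit vector $v$ with $h_t(v)\gtrsim t$. Choose a linear form $u\le h_t$ with $u(v)=h_t(v)$, and write $u=\sum u_j$ with $u_j\in G_j$. The restriction of $u$ to $V_{j-1}$ has norm at most $a_t^{V_{j-1}}\lesssim t^{\ell+1-j}$. Hence $|u_j|\lesssim t^{\ell+1-j}$. In particular $|u_{\ell+1}|\lesssim1$. Since $u(v)=u_\ell(v)+u_{\ell+1}(v)$, it follows that $|u_\ell|\gtrsim t$.

As $h_t\ge0$, we have $\max\{u,-u\}\le2h_t-u$, and so $S_n(u)\lesssim a_{n+t}$. For $t\le n$, the estimate \eqref{eq:big} and the triangle inequality now give
\[
t\,n^{\ell-1}\lesssim S_n(u_\ell)\le S_n(u)+\sum_{j\ne\ell}S_n(u_j)\lesssim a_{n+t}+a_n+t^2n^{\ell-2}.
\]
Take $t=\lfloor\eta n\rfloor$, with $\eta>0$ so small that the last term is absorbed on the left. Then $n^\ell\lesssim\max_{k\le2n}a_k$, and Proposition~\ref{prop:mono} completes the proof.
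\end{proof}

\section{Degree growth of tropically stable maps}

\subsection{The polynomial factor}
A \emph{nontrivial monomial fibration} is the quotient map of the torus by a proper subtorus of positive dimension. A map preserves it if it descends to a rational self-map of the quotient.

\begin{thm}\label{thm:main}
Every tropically stable map $f:\P^d\dashrightarrow\P^d$ satisfies \eqref{eq:goal} with an integer $0\le\ell\le d-1$. Moreover, $f$ preserves a flag of $\ell$ nontrivial monomial fibrations.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:formula}, the system of $f$ has $a_n\asymp\deg(f^n)$, so $\rho=\lambda$. Divide $B$ and the $Q_i$ by $\lambda$. Theorem~\ref{thm:sys} gives \eqref{eq:goal}, where $\ell+1\le d$ is the depth.

Take a composition series of $\Q^d$ under the algebra generated by the original matrices $B$ and $e_i\otimes m$, with $m$ a vertex of $Q_i$. Over $\R$, each factor is a direct sum of irreducible modules. It is therefore bounded, by Corollary~\ref{cor:irr} and \eqref{eq:cap}. By Lemma~\ref{lem:depth}, the series has at least $\ell$ terms $W$ other than $0$ and $\Q^d$. For an integral $u\in W^\perp$,
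\[
x^u\circ f=\gamma^u\,x^{u\circ B}\prod_iP_i^{-u(e_i)} .
\]
Here $u\circ B\in W^\perp$, and $u(e_i)\ne0$ implies $Q_i\subset W^\perp$. So $f^*$ preserves the field generated by these monomials $x^u$.
\end{proof}

\begin{cor}\label{cor:main}
Let $f$ be any dominant complex rational map.
\begin{enumerate}
\item Suppose that the linear parts of $T$ are all divisible by one integer $N\ge2$, or all expand one norm by a factor at least $2$. Then $c\cdot f$ satisfies \eqref{eq:goal} for very general $c\in(\C^*)^d$.
\item With no assumption on $f$, the degrees of $(c^{(n)}\cdot f)\circ\dots\circ(c^{(1)}\cdot f)$ satisfy an estimate of the form \eqref{eq:goal} for a very general sequence $c^{(1)},c^{(2)},\dots$.
\end{enumerate}
In both cases $\ell$ is an integer and $0\le\ell\le d-1$.
\end{cor}

\begin{proof}
Take $\kk_0$ countable, so that very general constants are algebraically independent over it. In the first case of (1), the sums in Theorem~\ref{thm:generic}(1) are congruent to $\mathrm{Id}$ modulo $N$. In the second case, the property that $|Yv|\ge|v|$ for all $v$ passes from $Y$ to $\mathrm{Id}+AY$. In both cases the sums are invertible, and Theorem~\ref{thm:main} applies. Part (2) follows from Theorems~\ref{thm:generic}(2) and~\ref{thm:sys}.
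\end{proof}

\subsection{The dynamical degree}

\begin{thm}\label{thm:dich}
Let $f$ be tropically stable. Either $\lambda$ is an algebraic integer, or $\sum_n\Delta(f^n)z^n$ extends meromorphically to a disc of radius greater than $1/\lambda$.
\end{thm}

\begin{proof}
Normalize the system so that $\rho=1$. Suppose first that all orbits of $T$ decay exponentially. Applying $\sigma$ to \eqref{eq:renew} with $h=q_i$ gives linear equations for the $\hat\delta_i$. Their coefficients are holomorphic near the closed unit disc, and their determinant equals $1$ at $z=0$. So the $\hat\delta_i$ are meromorphic there. By \eqref{eq:renew} the same holds for $\sum\sigma(h_n)z^n$, and we are in the second case.

Otherwise, by Lemma~\ref{lem:orbit}, we may pass to an irreducible subquotient containing a vector $v$ with $\inf|T^nv|>0$. It has $\rho=1$, and it is bounded and pure. If $B$ has an eigenvalue of modulus one on it, then $\lambda$ is the modulus of an eigenvalue of an integer matrix, and we are done. So assume that $B^n\to0$.

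Take $g$, $y$ and $\mathcal E$ from the proof of Proposition~\ref{prop:gap}. The middle term of \eqref{eq:flow} is now bounded, so $b_\alpha^v$ is summable for $\alpha\in\mathcal E$. Pass to a limit of time shifts of the bounded sequences $\psi^v(n)$ and $T^nv$. We obtain bounded sequences $\varphi(n)$ and $x(n)\ne0$, indexed by $\Z$, such that
\[
x(n+1)=Tx(n),\qquad x=-\sum_jE_j*\varphi_j,\qquad\varphi_i=\max_{\alpha\text{ over }i}\ \sum_jK_{\alpha j}*\varphi_j .
\]
Every $\alpha\in\mathcal E$ attains this maximum at all times.

Put $\bar y_i=\sum_{\alpha\text{ over }i}y_\alpha$ and $J=\{i\mid\bar y_i>0\}$. For $i\in J$ define
\[
p_{ij}(k)=\frac{g_j}{\bar y_ig_i}\sum_{\alpha\text{ over }i}y_\alpha K_{\alpha j}(k).
\]
We have $yM(1)=0$, and hence $(M(1)g)_\alpha=0$ on $\mathcal E$. So the $p_{ij}(k)$ are the probabilities for a Markov chain on $J$ to jump from $i$ to $j$ with delay $k$. The measure $(\bar y_ig_i)$ is stationary and positive, so every state is recurrent. The bounded function $\varphi_i(n)/g_i$ is harmonic for this chain. Stopping at the first return to $i$ gives $\varphi_i=p_i*\varphi_i$ for a probability measure $p_i$ on the positive integers. By the Choquet--Deny theorem \cite{CD}, a bounded solution of such an equation is invariant under translation by the support of $p_i$. Thus the $\varphi_i$ with $i\in J$ have a common period $N$.

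Let $\eta=\sup_{i,n}|\varphi_i(n+N)-\varphi_i(n)|/g_i$. Every action over an index $i\notin J$ has $(M(1)g)_\alpha>0$. The equation for $\varphi_i$ therefore gives $\eta\le r\eta$ for some $r<1$. So $\varphi$ and $x$ have period $N$.

At each $x(n)$, the map $\lambda T$ agrees with the map induced by an integer matrix $B-\sum_ie_i\otimes m_i$ of the original system. Hence $\lambda^N$ is an eigenvalue of a product of $N$ integer matrices.
\end{proof}

We end with a map which has both a polynomial factor and a transcendental dynamical degree. It thus has neither a spectral gap nor an algebraically stable model.

\begin{ex}
Let $f$, $A$, $q$, $e_i$ be as in Example~\ref{ex:BDJ}, and let $\lambda$ be the dynamical degree of $f$. For $x,y\in(\C^*)^2$ put $F(x,y)=(f(x),\,x\cdot f(y))$. Its piecewise linear map is $(v,v')\mapsto(Av,\,v+Av')$, which is linear with eigenvalues $3\pm\sqrt{-1}$. By Theorem~\ref{thm:generic}(1), the map $c\cdot F$ is tropically stable for very general $c$. Its system is an extension of the irreducible system of $f$ by itself. So its dynamical degree is $\lambda$, and $\ell\le1$.

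Let $\delta$ and $\delta'$ be the sequences $\delta_i$ for the factors in $x$ and in $y$, respectively. By \eqref{eq:renew},
\[
\delta=\beta+K*\delta,\qquad\delta'\ge K*\delta'+K'*\delta,
\]
where $\beta(n)=\sigma(q\circ A^n)$, $K(n+1)=\sum_iq(A^ne_i)$ and $K'(n+1)=nK(n)$. We have $\lambda\ge\sqrt{10}$ by \eqref{eq:an}, and the inequality is strict because $\lambda$ is transcendental. So $\hat\beta$ and $\hat K$ are holomorphic at $1/\lambda$. By \eqref{eq:delta}, $\hat\delta(z)\gtrsim(1-\lambda z)^{-1}$ as $z\uparrow1/\lambda$. Hence $\hat K(1/\lambda)=1$, and the generating series of $\delta'$ is at least a constant times $(1-\lambda z)^{-2}$. This rules out $\ell=0$. Therefore
\[
\deg\bigl((c\cdot F)^n\bigr)\asymp n\,\lambda^n .
\]
\end{ex}

\begin{thebibliography}{BDJK}

\bibitem[Ba]{Ba} N.~E. Barabanov, \emph{Lyapunov indicator of discrete inclusions I}, Automat. Remote Control 49 (1988).

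\bibitem[BDJ]{BDJ} J.~P. Bell, J.~Diller and M.~Jonsson, \emph{A transcendental dynamical degree}, Acta Math. 225 (2020), 193--225.

\bibitem[BDJK]{BDJK} J.~P. Bell, J.~Diller, M.~Jonsson and H.~Krieger, \emph{Birational maps with transcendental dynamical degree}, arXiv:2107.04113.

\bibitem[BFJ]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008).

\bibitem[CD]{CD} G.~Choquet and J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960).

\bibitem[DaF]{DaF} N.-B. Dang and C.~Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. 194 (2021), 299--359.

\bibitem[DiF]{DiF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001).

\bibitem[Fa]{Fa} C.~Favre, \emph{Les applications monomiales en deux dimensions}, Michigan Math. J. 51 (2003).

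\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson, \emph{Dynamical compactifications of $\C^2$}, Ann. of Math. 173 (2011).

\bibitem[Ha]{Ha} R.~G. Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A 473 (2017).

\bibitem[Hu]{Hu} F.~Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem[Lin]{Lin} J.-L. Lin, \emph{Algebraic stability and degree growth of monomial maps and polynomial maps}, arXiv preprint, July 2010.

\bibitem[PJ]{PJ} V.~Yu. Protasov and R.~M. Jungers, \emph{Resonance and marginal instability of switching systems}, arXiv:1411.0497.

\bibitem[Pu]{Pu} M.~L. Puterman, \emph{Markov decision processes}, Wiley, 1994.

\bibitem[RW]{RW} U.~G. Rothblum and P.~Whittle, \emph{Growth optimality for branching Markov decision chains}, Math. Oper. Res. 7 (1982).

\bibitem[Si]{Si} J.~H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems 34 (2014).

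\bibitem[Ta]{Ta} T.~Takenawa, \emph{Degree growth, orbit graphs, and functoriality for birational dynamical systems}, arXiv:2606.29274.

\bibitem[Tu]{Tu} A.~W. Tucker, \emph{Dual systems of homogeneous linear relations}, in Linear inequalities and related systems, Ann. of Math. Studies 38, Princeton, 1956.

\bibitem[Ur]{Ur} C.~Urech, \emph{Remarks on the degree growth of birational transformations}, arXiv:1606.04822.

\bibitem[VM]{VM} J.~Varney and I.~D. Morris, \emph{On marginal growth rates of matrix products}, arXiv:2209.00449.

\end{thebibliography}

\end{document}
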